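\documentclass[a4paper,12pt]{article}
\title{Large gaps between critical zeros of the Riemann zeta-function, from the second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\RE}{Re}
\begin{document}
\maketitle

\textbf{Abstract.}
We give a short unconditional proof that, for every fixed $c<2\sqrt2=2.828\ldots$ and
all large $T$, the function $\zeta(\frac12+it)$ is free of zeros on some subinterval of
$[T,2T]$ of length $c\times\frac{2\pi}{\log T}$. This contains Bredberg's theorem, in which
$c=2.766$. The proof needs neither a fourth moment nor a machine calculation.

\section{Introduction}

Near height $T$, the ordinates of the non-trivial zeros of the Riemann zeta-function
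have mean spacing about $2\pi/\log T$ (see \cite{Tit}). Write $\Lambda$ for the upper limit of
the gaps between consecutive zeros on the critical line, measured in this unit.
Montgomery \cite{Mont} conjectured that $\Lambda=\infty$.

The explicit unconditional bounds that concern us come from a method of Hall \cite{Hall99},
which plays Wirtinger's inequality against mean values of $\zeta$. With the plain second moment
the method gives $\Lambda\geqslant\sqrt3$, and with a shifted fourth moment Hall \cite{Hall05}
reached $2.63$. Bredberg \cite{Bred} obtained $2.766$ by inserting an amplifier and appealing to the
twisted fourth moment of Hughes and Young \cite{HY}. Bui and Milinovich \cite{BM} obtained $3.18$
from the stronger formula of Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR}; see \cite{BHS} for a
recent account. The proofs in \cite{Bred} and \cite{BM} both rest on the quadratic divisor
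problem, and both end with a numerical calculation. Here we return to the second moment and prove
the following.

\begin{theorem}[Main Theorem]\label{main}
Fix $0<c<2\sqrt2$. If $T$ is large enough, then $[T,2T]$ contains an interval of length
$c\times\frac{2\pi}{\log T}$ on which $\zeta(\frac12+it)\neq0$. In particular this holds with
$c=2.766$.
\end{theorem}

\begin{remark}
Our constant lies between those of \cite{Bred} and \cite{BM}; what is offered is a simpler proof.
We quote only Wirtinger's inequality, the approximate functional equation and the first derivative
test for exponential integrals.
\end{remark}

\begin{remark}
The overall strategy is Hall's. The use of an amplifier within it is due to Bredberg, who also
mentions in a footnote an informal attempt to amplify the second moment. Our gain comes from letting
the amplifier run over reduced fractions instead of integers. Symmetric sums over reduced
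fractions have already been applied to large gaps by Durkan and Pearce-Crump \cite{DPC}. They assume
the Riemann Hypothesis, use such sums in the Montgomery--Odlyzko method, and reach $3.638$.
Their argument does not give the unconditional Theorem~\ref{main}.
\end{remark}

\section{Ingredients of the proof of Theorem \ref{main}}

Throughout, $c>0$ and $0<u<1/4$ are fixed, $T$ is large, and
\[
L:=\log T,\qquad H:=T^u .
\]
Implied constants may depend on $c$ and $u$.

\subsection{The functions $Z(t)$ and $W(t)$}

Let $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ be Hardy's function, where
$\theta(t)=\operatorname{Im}\log\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$. It is real for real
$t$. Put
\[
\tau(t):=\sqrt{t/2\pi},\qquad \phi(t):=t\log\tau(t)-\frac t2-\frac\pi8,
\]
so that $\phi'(t)=\log\tau(t)$. For $j=0,1$ and large $t$, the approximate functional equation
(\cite[\S4.17]{Tit}, \cite[Chapter 5]{Ivic}) states\footnote{The case $j=1$ also follows quickly
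from \cite[Theorem 4.13]{Tit}. That theorem gives
$Z(z)-2\sum_{n\leqslant\tau(t)}n^{-1/2}\cos(\theta(z)-z\log n)\ll t^{-1/4}\log t$ on the disc
$|z-t|\leqslant1/\log t$. Differentiate at $z=t$ by Cauchy's formula, and use Stirling's estimates
$\theta=\phi+O(1/t)$ and $\theta'=\phi'+O(1/t)$.} that
\begin{equation}\label{afe}
Z^{(j)}(t)=2\RE\Big\{i^je^{i\phi(t)}\sum_{n\leqslant\tau(t)}
\frac{\log^j(\tau(t)/n)}{n^{1/2+it}}\Big\}+O(t^{-1/4}\log^2t).
\end{equation}
In particular $Z(t)\ll t^{1/4}$.

\begin{definition}
Let $\mathcal F$ be the set of fractions $h/k$ in lowest terms with $H<h,k\leqslant2H$, and set
\[
W(t):=\sum_{h/k\in\mathcal F}\sqrt{hk}\,\Big(\frac hk\Big)^{it},\qquad P(t):=Z(t)W(t).
\]
\end{definition}

Since $\mathcal F$ is closed under taking reciprocals, $W$ is real. Trivially $W(t)\ll H^3$.

\subsection{The assumption to be contradicted}

\textbf{Assumption.} Every closed subinterval of $[T,2T]$ of length $\Delta:=2\pi c/L$ contains
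a zero of $Z$.

\medskip

If $t_1<\dots<t_J$ are the distinct zeros of $Z$ in $[T,2T]$, the Assumption gives
\begin{equation}\label{gaps}
t_1-T\leqslant\Delta,\qquad t_{i+1}-t_i\leqslant\Delta\quad(1\leqslant i<J),\qquad
2T-t_J\leqslant\Delta .
\end{equation}

\subsection{Applying Wirtinger's inequality}

\begin{theorem}[{\cite[Theorem 257]{HLP}}]\label{wirt}
If $y$ is real and continuously differentiable on $[\alpha,\beta]$ and $y(\alpha)=y(\beta)=0$, then
\[
\int_\alpha^\beta y(t)^2\,dt\leqslant\Big(\frac{\beta-\alpha}{\pi}\Big)^2
\int_\alpha^\beta y'(t)^2\,dt .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the Assumption,
\[
\int_T^{2T}P(t)^2\,dt\leqslant\Big(\frac{2c}{L}\Big)^2\int_T^{2T}P'(t)^2\,dt+O(T^{1/2}H^6).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{wirt} to $P$ on each $[t_i,t_{i+1}]$, use \eqref{gaps}, and add.
The two end intervals have length $O(1)$, and $P(t)^2\ll T^{1/2}H^6$ on them.
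\end{proof}

\section{From Corollary \ref{cor} to Theorem \ref{main}}

\subsection{Three integrals and their values}

Since $P'=Z'W+ZW'$, the integrals that matter are
\[
A:=\int_T^{2T}Z^2W^2\,dt,\qquad B:=\int_T^{2T}(Z')^2W^2\,dt,\qquad
C:=\int_T^{2T}Z^2(W')^2\,dt .
\]
The next theorem is unconditional and is proved in Section \ref{evaluation}.

\begin{theorem}\label{values}
There is an absolute constant $\rho>0$ such that, as $T\to\infty$,
\[
A\sim\rho\,(1-2u)\,TH^4L\log^2H,\qquad
\frac BA\sim\frac{1-4u+6u^2}{12}\,L^2,\qquad C\ll A .
\]
\end{theorem}

\subsection{An inequality for $c$}

Suppose that the Assumption holds for arbitrarily large values of $T$. For these $T$,
Corollary \ref{cor} and the triangle inequality give
\[
A\leqslant\Big(\frac{2c}{L}\Big)^2\big(\sqrt B+\sqrt C\,\big)^2+O(T^{1/2}H^6).
\]
Divide by $A$ and let $T\to\infty$. By Theorem \ref{values} we have $C=o(B)$, and the last term
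contributes $O(T^{2u-1/2})=o(1)$. Hence
\begin{equation}\label{final}
c^2(1-4u+6u^2)\geqslant3 .
\end{equation}
As $u\to1/4$, the bracket tends to $3/8$. So if $c^2<8$, we can choose $u<1/4$ for which
\eqref{final} is false. The Assumption then fails for every sufficiently large $T$, and this is
Theorem \ref{main}. \qed

\begin{remark}
For $c=2.766$ one may take $u=0.24$, since the left side of \eqref{final} is then below
$7.7\times0.3856<3$. Letting $u\to0$ returns the constant $\sqrt3$.
\end{remark}

\section{Proof of Theorem \ref{values}}\label{evaluation}

\subsection{A twisted second moment}

The following is an easy variant of the classical twisted second moment (compare \cite{BCH}).
We prove it directly from \eqref{afe}.

\begin{lemma}\label{twist}
Fix $\delta>0$. Let $\Phi(t)=\sum r\,(a/b)^{it}$ be a finite sum over triples $(r,a,b)$, repetitions
allowed, in which $r$ is real and $a,b$ are coprime positive integers with
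\[
\tfrac14\leqslant a/b\leqslant4,\qquad ab\leqslant T^{1-\delta}.
\]
Suppose that $\Phi(t)\geqslant0$ for all real $t$, and put $R:=\sum|r|/\sqrt{ab}$. Then for $j=0,1$,
\[
\int_T^{2T}Z^{(j)}(t)^2\,\Phi(t)\,dt=\mathcal M_j+O_\delta(RTL^{2j+1/2}),
\]
where
\[
\mathcal M_j:=\frac{T}{4^j(2j+1)}\sum\frac{r}{\sqrt{ab}}\log^{2j+1}\frac T{ab}.
\]
\end{lemma}

\begin{proof}
Put $N:=\sqrt T/10$, so that $N<\tau(t)<10N$ on $[T,2T]$, and define
\[
D_j(t):=\sum_{n\leqslant N}\frac{\log^j(N/n)}{n^{1/2+it}},\qquad
E_j(t):=\sum_{N<n\leqslant\tau(t)}\frac{\log^j(N/n)}{n^{1/2+it}} .
\]
As $\Phi\geqslant0$, the formula $\|f\|^2:=\int_T^{2T}|f|^2\Phi\,dt$ defines a seminorm.
Every fraction $a/b$ in $\Phi$ has $a\asymp b\ll T^{(1-\delta)/2}$.

\medskip
\emph{Step 1: a single fraction.}
Let $S(t)=\sum_{n\leqslant\tau(t)}\beta_nn^{-1/2-it}$ with real $\beta_n\ll1$. Then
\[
\int_T^{2T}|S(t)|^2\Big(\frac ab\Big)^{it}dt
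=\sum_{n,n'\leqslant\sqrt T}\frac{\beta_n\beta_{n'}}{\sqrt{nn'}}
\int_{I(n,n')}\Big(\frac{an'}{bn}\Big)^{it}dt,
\]
where $I(n,n')$ is the interval of those $t\in[T,2T]$ with $\tau(t)\geqslant\max(n,n')$.
For distinct $X,Y>0$ we have
\[
\frac1{|\log(X/Y)|}\leqslant\frac{\max(X,Y)}{|X-Y|}\leqslant1+\frac{\sqrt{XY}}{|X-Y|}.
\]
Thus a term with $\ell:=an'-bn\neq0$ is $\ll(nn')^{-1/2}+\sqrt{ab}/|\ell|$. Here
$|\ell|\leqslant T$. Each value of $\ell$ arises from $O(\sqrt T/b)$ pairs, because it
determines $n'$ modulo $b$, and then $n'$ determines $n$. These terms therefore total
$O(\sqrt T L)$, which is $O(T/\sqrt{ab})$. The terms with $\ell=0$ are those with $n=am$ and
$n'=bm$. Hence
\begin{equation}\label{diag}
\int_T^{2T}|S(t)|^2\Big(\frac ab\Big)^{it}dt
=\frac1{\sqrt{ab}}\Big\{\sum_m\frac{\beta_{am}\beta_{bm}}m\,|I(am,bm)|+O(T)\Big\}.
\end{equation}

\emph{Step 2: the norms of $D_j$ and $E_j$.}
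Take $S=L^{-j}D_j$ in \eqref{diag}. Every interval that contributes has length $T$, and with
$M=\max(a,b)$ we have
\[
\sum_{m\leqslant N/M}\frac1m\log^j\frac N{am}\,\log^j\frac N{bm}
=\frac{\log^{2j+1}(N/M)}{2j+1}+O(L^{2j}).
\]
Also $\log(N/M)=\frac12\log(T/ab)+O(1)$. Next take $S=E_j$. Only those $m$ with
$N<am\leqslant10N$ contribute, and over these $\sum1/m\ll1$. Multiplying by $r$ and summing over the
terms of $\Phi$, we get
\begin{equation}\label{norms}
\|D_j\|^2=\tfrac12\mathcal M_j+O(RTL^{2j})\ll RTL^{2j+1},\qquad \|E_j\|^2\ll RT .
\end{equation}

\emph{Step 3: taking real parts.}
Let $G_j:=2\RE(i^je^{i\phi}D_j)$, so that
\[
G_j^2=2|D_j|^2+2(-1)^j\RE(e^{2i\phi}D_j^2).
\]
The phases that occur in $e^{2i\phi}D_j^2\,(a/b)^{it}$ are $\psi(t)=2\phi(t)-t\log(nn'b/a)$ with
$n,n'\leqslant N$. On $[T,2T]$ the derivative $\psi'$ is increasing, and
\[
\psi'(t)=\log\frac{ta}{2\pi nn'b}\geqslant\log\frac{100}{8\pi}>1 .
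\]
The first derivative test \cite[Lemma 4.2]{Tit} says that such a phase has
$|\int_T^{2T}e^{i\psi(t)}dt|\leqslant4$. It follows that
\[
\int_T^{2T}e^{2i\phi}D_j^2\,\Big(\frac ab\Big)^{it}dt\ll NL^{2j}\ll\frac{TL^{2j}}{\sqrt{ab}} .
\]
Since $\Phi$ is real, this and \eqref{norms} give
\begin{equation}\label{G}
\|G_j\|^2=\mathcal M_j+O(RTL^{2j})\ll RTL^{2j+1}.
\end{equation}

\emph{Step 4: returning to $Z$.}
In \eqref{afe} write $\log(\tau/n)=\log(N/n)+\log(\tau/N)$. The last term is bounded and does not
depend on $n$, so
\[
Z-G_0\ll|E_0|+T^{-1/4}L^2,\qquad Z'-G_1\ll|D_0|+|E_0|+|E_1|+T^{-1/4}L^2 .
\]
The trivial bound $\Phi(t)\leqslant\sum|r|\leqslant RT^{(1-\delta)/2}$ shows that
$\|T^{-1/4}L^2\|^2\ll RT$. By \eqref{norms}, then, $\|Z^{(j)}-G_j\|^2\ll RTL^{j}$.
Combining this with \eqref{G} by the triangle inequality, we find that
$\|Z^{(j)}\|^2=\|G_j\|^2+O(RTL^{2j+1/2})$, and the lemma follows.
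\end{proof}

\subsection{Counting pairs of fractions}

Given $h/k$ and $h'/k'$ in $\mathcal F$, write
\[
d:=\gcd(h,h'),\qquad g:=\gcd(k,k').
\]

\begin{lemma}\label{count}
There is an absolute constant $\rho>0$ such that, for every fixed polynomial $f(x,y)$ and as
$H\to\infty$,
\[
\sum_{h/k,\,h'/k'\in\mathcal F}dg\,f\Big(\frac{\log d}{\log H},\frac{\log g}{\log H}\Big)
=\Big(\rho\int_0^1\!\!\int_0^1f(x,y)\,dx\,dy+o(1)\Big)H^4\log^2H .
\]
\end{lemma}

\begin{proof}
Implied constants here may depend on $f$. Put $h=dh_1$, $h'=dh_2$, $k=gk_1$ and $k'=gk_2$.
The sum runs over those sextuples $(d,g,h_1,h_2,k_1,k_2)$ of positive integers that satisfy
\begin{equation}\label{size}
H<dh_1,\ dh_2,\ gk_1,\ gk_2\leqslant2H
\end{equation}
and are \emph{admissible} at every prime $p$. By this we mean that $p$ divides none of
\begin{equation}\label{coprime}
\gcd(h_1,h_2),\quad\gcd(k_1,k_2),\quad\gcd(dh_1,gk_1),\quad\gcd(dh_2,gk_2).
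\end{equation}
Admissibility at $p$ depends only on the class of the sextuple modulo $p$. Let $\rho_p$ be the
proportion of classes that are admissible; it is positive, because $(1,\dots,1)$ is admissible.
If a sextuple is not admissible at $p$, then $p$ divides at least two of its six entries.
Hence $\rho_p\geqslant1-15p^{-2}$, and $\rho:=\prod_p\rho_p>0$.

Fix $w\geqslant2$ and let $q$ be the product of the primes $p\leqslant w$. Consider all sextuples
that satisfy \eqref{size} and lie in one given class modulo $q$. Once $d,g\leqslant2H$ are chosen,
each $h_i$ takes $H/(qd)+O(1)$ values and each $k_i$ takes $H/(qg)+O(1)$ values. With $d$ and $g$
restricted to their classes, these sextuples contribute
\begin{multline*}
\frac{H^4}{q^4}\sum_{d,g\leqslant2H}\frac1{dg}
\Big\{f\Big(\frac{\log d}{\log H},\frac{\log g}{\log H}\Big)+O_q\Big(\frac{d+g}H\Big)\Big\}\\
=\frac{H^4\log^2H}{q^6}\int_0^1\!\!\int_0^1f(x,y)\,dx\,dy+O_q(H^4\log H).
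\end{multline*}
We have used here that the sum of $(\log d)^\nu/d$ over $d\leqslant2H$ in a class modulo $q$ is
$(\log H)^{\nu+1}/(q(\nu+1))+O_{q,\nu}(\log^\nu H)$. By the Chinese remainder theorem, exactly
$q^6\prod_{p\leqslant w}\rho_p$ classes are admissible at all $p\leqslant w$.

It remains to discard the sextuples that are inadmissible at some $p>w$. Each $h_i$ takes at most
$2H/d$ values, or at most $2H/(pd)$ if it must be a multiple of $p$. The sum of $1/d$ over
$d\leqslant2H$ is $O(\log H)$, or $O(p^{-1}\log H)$ if $d$ must be a multiple of $p$. The same
holds for $k_i$ and $g$. So the sextuples with two entries divisible by $p$ contribute
$O(p^{-2}H^4\log^2H)$ in absolute value. Summing over $p>w$, we conclude that the sum in the lemma,
divided by $H^4\log^2H$, equals
\[
\prod_{p\leqslant w}\rho_p\int_0^1\!\!\int_0^1f(x,y)\,dx\,dy
+O_w\Big(\frac1{\log H}\Big)+O\Big(\frac1w\Big).
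\]
Let $H\to\infty$ and then $w\to\infty$.
\end{proof}

\subsection{Evaluation of $A$, $B$ and $C$}

As $W$ is real,
\[
W(t)^2=W(t)\overline{W(t)}
=\sum_{h/k,\,h'/k'\in\mathcal F}\sqrt{hkh'k'}\,\Big(\frac{hk'}{kh'}\Big)^{it}.
\]
In the notation of the last proof, $hk'/(kh')=a/b$ with $a=h_1k_2$ and $b=k_1h_2$. These are
coprime, because the four numbers in \eqref{coprime} equal $1$. Moreover
\[
\tfrac14<\frac ab<4,\qquad ab=\frac{hkh'k'}{(dg)^2}\leqslant16T^{4u}.
\]
So Lemma \ref{twist} applies to $\Phi=W^2$, with $\delta=(1-4u)/2$ and $r=\sqrt{hkh'k'}$.
Writing $x=\log d/\log H$ and $y=\log g/\log H$, we have
\[
\frac r{\sqrt{ab}}=dg,\qquad \log\frac T{ab}=L\,X(x,y)+O(1),
\]
where
\[
X(x,y):=1-4u+2u(x+y).
\]
Lemma \ref{count} with $f=1$ gives $R\ll H^4\log^2H$. Using it again with $f=X^{2j+1}$, we obtain
\[
\int_T^{2T}(Z^{(j)})^2W^2\,dt=\frac{TH^4L^{2j+1}\log^2H}{4^j(2j+1)}
\Big(\rho\int_0^1\!\!\int_0^1X^{2j+1}\,dx\,dy+o(1)\Big).
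\]
On the unit square, $X$ is distributed symmetrically about its mean $1-2u$, with variance
$2u^2/3$. Therefore
\[
\int_0^1\!\!\int_0^1X\,dx\,dy=1-2u,\qquad
\int_0^1\!\!\int_0^1X^3\,dx\,dy=(1-2u)\big((1-2u)^2+2u^2\big).
\]
This proves the assertions of Theorem \ref{values} about $A$ and $B$.

Finally, $W'$ is also real. The expansion of $(W')^2=W'\overline{W'}$ is that of $W^2$ with each
term multiplied by $\log(h/k)\log(h'/k')$, a factor of modulus less than $1$. So Lemma \ref{twist}
applies to $\Phi=(W')^2$, again with $R\ll H^4\log^2H$, and gives $C\ll RTL\ll A$. \qed

\begin{remark}
The calculation shows why fractions help. We want $X$ to have a small mean and a small variance.
An amplifier running over the integers $H^2<h\leqslant2H^2$ produces twists $a/b$ of the same size
as ours, but it involves just one greatest common divisor. Then $X$ is uniform on $[1-4u,1]$, and
the resulting constant is only $\sqrt6$. The two independent divisors $d$ and $g$ leave the mean
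unchanged and halve the variance.
\end{remark}

\end{document}
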